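\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\sP}{\mathscr P}
\newcommand{\sB}{\mathscr B}
\newcommand{\sL}{\mathscr L}
\newcommand{\sS}{\mathscr S}
\newcommand{\sR}{\mathscr R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{\bf Quasi-ergodicity and instability of all KAM tori in generic
infinite lattices of rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}
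\maketitle

\begin{abstract}
We prove the quasi-ergodic hypothesis for infinitely many identical rotators
coupled by a Baire generic analytic potential: for every non-zero value of the
coupling, every energy surface carries a dense orbit. As a consequence all the
infinite dimensional KAM tori of these systems are Lyapunov unstable. We also
treat generic nearest neighbour chains.
\end{abstract}

\tableofcontents

\section{Introduction}

Once invariant tori are known to survive a perturbation, the basic question is
whether they confine the nearby motions. The classical expectation is that they
do not. According to the \emph{quasi-ergodic hypothesis}, which goes back to the
Ehrenfests and Fermi \cite{E,F}, a typical Hamiltonian has a dense orbit on a
typical energy surface. KAM theory excludes ergodicity but leaves room for dense
orbits, and Arnold's example \cite{A} shows how an orbit can travel among the
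tori; see also \cite{H}. In finite dimension the hypothesis holds for
$C^2$-generic Hamiltonians \cite{BFRV}, a regularity too low for KAM theory.
In high finite regularity, Guardia and Kaloshin \cite{GK} found a dense,
non-generic, set of perturbations in two and a half degrees of freedom with an
orbit accumulating on all tori of a given Diophantine class. For analytic
systems, \cite{FPSS} proves that Lyapunov instability of elliptic equilibria is
dense among locally integrable Hamiltonians, and discusses the obstacles to
genericity.

For infinite lattices, full dimensional tori are constructed in
\cite{FSW,P,CGP,DFP}. In the rotator model of Corsi, Gentile and Procesi
\cite{CGP} they form a set of positive measure. Corsi and Procesi \cite{CP}
showed that orbits starting close to one of these tori remain within distance
$\delta$ of it for times of order $\exp(c\log^{4/3}(1/\e\delta))$, where $\e$ is
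the coupling. Their result does not decide what happens afterwards. The
instability results of \cite{KLS,GG} concern lattices of pendula, where
hyperbolicity is present from the start, and produce particular orbits that
carry energy along the lattice for suitable couplings.

Here we determine the topological dynamics for all times. For a generic analytic
potential, every $\e\neq0$ and every energy, the flow is transitive on each
energy surface, in the weighted norm on the actions used in \cite{CP}; see
Theorem \ref{main}. No decay condition on the Fourier coefficients prevents
this. In particular, arbitrarily close to \emph{each} KAM torus there start
orbits which are unbounded and which, in a slightly weaker norm, accumulate on
every other torus of the same energy. Theorem \ref{chain} shows that nearest
neighbour interactions are already enough.

The argument has two parts.

The first is finite dimensional. We show that an arbitrary analytic mechanical
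system on a torus can be steered by coupling it, as weakly as we like, to two
more rotators. One is made into a pendulum, and each of its turns gives a short
kick to the system. The other is a clock, whose phase selects the kick. The
pendulum is Arnold's device \cite{A}. The idea of combining its homoclinic
excursions with Poincar\'e recurrence is due to Gidea, de la Llave and Seara
\cite{GLS}; see \cite{CL} for analytic genericity and \cite{NP} for transitivity
in products with a hyperbolic factor. These works rely on normal hyperbolicity,
which we do not have: our pendulum is part of the perturbation, so it is much
slower than the possibly chaotic system it has to steer. We make up for this
with a coupling that vanishes to very high order at the top of the pendulum,
and we replace the inclination lemma by a shooting argument. That kicks and
recurrence give controllability is a classical principle of control theory
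\cite{L,J}.

The second part is a category argument, in which the pendulum and the clock are
taken from distant sites. A pendulum needs a resonance, and a single potential
has to provide one near each point of a non-separable phase space. We obtain
this from a finite family of mutually orthogonal resonances, built from a
Hadamard matrix.

Genericity is always meant in the sense of Baire, and the proof gives no
explicit diffusion times. It uses the infinite supply of rotators in an
essential way, so it does not settle the hypothesis in finite dimension.

\section{Setting and main result}

Fix $q>1$ and $s>0$, and put $\jap j=\max\{1,|j|\}$, $\T=\R/2\pi\Z$. Let
$\ell^\infty_q$ be the space of real sequences with
$\|I\|_q:=\sup_{j\in\Z}\jap j^q|I_j|<\infty$, and let $c_q$ be the closure in it
of the finitely supported ones. The phase space is
$\sP=\T^\Z\times\ell^\infty_q$, with the distance
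\begin{equation}\label{metric}
\dd\big((\theta,I),(\theta',I')\big)
=\sum_{j\in\Z}2^{-|j|}\dist_\T(\theta_j,\theta_j')+\|I-I'\|_q .
\end{equation}
Thus $\T^\Z$ carries the product topology. We write $|\cdot|$ for the $\ell^2$
norm, $e_j$ for the standard basis, and $|v|_n^2=\sum_{|j|\le n}v_j^2$. On
$\mathtt B=\{\|I\|_q\le1/2\}$ we use the probability $\mathbb P$ for which the
$\jap j^qI_j$ are independent and uniform on $[-1/2,1/2]$.

\begin{defi}
For finitely supported $\nu\in\Z^\Z$ let $|\nu|_\star=\sum_j\jap j^{1/2}|\nu_j|$.
Fix any weights $\mathtt w_\nu\ge e^{s|\nu|_\star}$. We denote by $\sB$ the
Banach space of real functions
\[
f(\theta)=\sum_\nu f_\nu e^{\mathrm i\nu\cdot\theta},\qquad
\|f\|:=\sum_\nu\mathtt w_\nu|f_\nu|<\infty .
\]
The nearest neighbour potentials form the closed subspace $\sB_{\rm nn}$ where
$f_\nu=0$ unless $\nu$ is supported in some pair $\{j,j+1\}$.
\end{defi}

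Trigonometric polynomials are dense in both spaces. Fix $\omega_0\in\ell^\infty$
and consider
\begin{equation}\label{ham}
H(\theta,I)=\omega_0\cdot I+\tfrac12 I\cdot I+\e f(\theta),\qquad f\in\sB .
\end{equation}
This is the Hamiltonian of \cite{CP} with twist matrix equal to the identity.
We always write $v=\omega_0+I$ for the velocity. By Lemma \ref{flow} the flow
$\Phi^t$ is global and preserves $H$. It also preserves each \emph{leaf}
\[
\sL(I^*)=\T^\Z\times(I^*+c_q),\qquad I^*\in\ell^\infty_q ,
\]
whatever the potential. Transitivity can therefore only be asked for within a
leaf. Each leaf is a complete separable metric space.

The angles of the points of a leaf with $H=E$ and $v\ne0$ form the Hill region
$\{\theta:\e f(\theta)<E+\frac12|\omega_0|^2\}$, where $|\omega_0|=\infty$ is
allowed.

\begin{defi}
An \emph{energy surface} of the leaf $\sL$ is a set
$\sS=\{(\theta,I)\in\sL:H=E,\ \theta\in\mathcal D\}$, where $E\in\R$ and
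$\mathcal D$ is a connected component of the Hill region. The leaf is
\emph{quasi-ergodic} if, for each of its energy surfaces $\sS$, the points whose
forward orbit is dense in $\sS$ form a residual subset of $\sS$.
\end{defi}

If $E+\frac12|\omega_0|^2>\max\e f$, then $\sS$ is the whole level set of $H$ in
$\sL$. At lower energies an orbit may touch $\partial\mathcal D$, where it stops
and retraces its path.

We recall the existence result. It is used only in Corollary \ref{unstable}.

\begin{theo}[\cite{CGP}, as stated in {\cite[Section 2]{CP}}]\label{kam}
For $f\in\sB$ and $|\e|$ small there is $\mathcal C\subset\mathtt B$ with
$\mathbb P(\mathcal C)>0$ such that, for $I_0\in\mathcal C$, the vector
$\omega=\omega_0+I_0$ is rationally independent and there is an invariant torus
\[
\mathscr T(I_0)=\{(\varphi+\mathtt a(\varphi),I_0+\mathtt A(\varphi)):
\varphi\in\T^\Z\}
\]
on which $\dot\varphi=\omega$. The maps $\mathtt a,\mathtt A$ are absolutely
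convergent Fourier series with values in $\ell^\infty,\ell^\infty_q$, and
$d\mathtt a=O(\e)$ as an operator on $\ell^\infty$.
\end{theo}

Our main results are the following.

\begin{theo}\label{main}
There is a residual set $\sR\subset\sB$ such that, for every $f\in\sR$ and every
$\e\neq0$, every leaf is quasi-ergodic.
\end{theo}

\begin{theo}\label{chain}
Let $\omega_0=0$. There is a residual set $\sR_{\rm nn}\subset\sB_{\rm nn}$ with
the following property. For each $f\in\sR_{\rm nn}$ there is
$\mathcal G\subset\mathtt B$, with $0\in\mathcal G$ and $\mathbb P(\mathcal G)=1$,
such that $\sL(I^*)$ is quasi-ergodic for every $I^*\in\mathcal G$ and every
$\e\ne0$.
\end{theo}

\begin{coro}\label{unstable}
Let $f\in\sR$, let $\e\ne0$ be small and $I_0\in\mathcal C$. The torus
$\mathscr T(I_0)$ is a graph $I=\mathtt G(\theta)$ contained in an energy surface
$\sS$, of energy $E$ say. For every $\delta>0$ there is a solution, dense in
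$\sS$ for $t\ge0$, with
\[
\|I(0)-\mathtt G(\theta(0))\|_q<\delta,\qquad \sup_{t\ge0}\|I(t)\|_q=\infty .
\]
If $q$ is replaced in \eqref{metric} by any $q'\in(1,q)$, this solution is dense
in the whole level set $\{H=E\}\subset\sP$, so it accumulates on all KAM tori of
energy $E$. For $f\in\sR_{\rm nn}$ the same holds for all
$I_0\in\mathcal C\cap\mathcal G$.
\end{coro}

\begin{rmk}
On a quasi-ergodic leaf every continuous first integral is constant on energy
surfaces. If $\omega_0=0$, a generic orbit in an energy surface of $\sL(0)$ is
also dense in the corresponding surface of the finite energy space
$\T^\Z\times\ell^2$. At suitable times it puts almost all its kinetic energy on
any prescribed rotator.
\end{rmk}

We now state the two steps of the proof.

For the first, let $\mathbb Y$ be a flat torus of finite dimension and let
$V,F_1,\dots,F_r$ be real trigonometric polynomials on it. We write $x=(y,p)$
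for position and velocity, and $h_\e(x)=\frac12|p|^2+\e V(y)$.

\begin{defi}\label{obs}
The system $(V;F_1,\dots,F_r)$ is \emph{observable} if there is a trigonometric
polynomial $\Delta\not\equiv0$ with the following property. Let $\e>0$, and let
$y(t)$ solve $\ddot y=-\e\nabla V(y)$ with $\Delta(y(t))\not\equiv0$. If
$\ddot Y=-\e\nabla^2V(y)Y$ and $\nabla F_i(y(t))\cdot Y(t)\equiv0$ for all $i$,
then $Y\equiv0$.
\end{defi}

Put $\alpha_i=2\pi i/r$ and fix real trigonometric polynomials $\chi_i$ on $\T$
with $\chi_i(\alpha_j)=\delta_{ij}$. If $r=1$ take $\chi_1=1$. We add a clock
$\alpha\in\T$, with $J=\dot\alpha$, and a pendulum $\psi\in\T$, with moment of
inertia $k^{-2}$. The enlarged mechanical system has energy
\begin{equation}\label{big}
\mathcal E=h_\e(x)+\frac{J^2}2+\frac{\dot\psi^2}{2k^2}+\e g ,
\end{equation}
where $S=|\sin(\psi/2)|$ and
\begin{equation}\label{g}
g=-2aS^2+\mu S^{2m}F(y,\alpha),\qquad
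F=\sum_{i=1}^r\chi_i(\alpha)F_i(y)+\sin(M\alpha).
\end{equation}
Note that $g$ is a trigonometric polynomial.

\begin{theo}\label{control}
Let $(V;F_1,\dots,F_r)$ be observable, $k>0$ and $\delta\in(0,1)$. For every
small enough $a>0$ there are $M,m\in\mathbb N$ and $\mu_0>0$ such that the
following holds for $0<\mu<\mu_0$. Let $\e,|J|\in[\delta,1/\delta]$, and let
$x=(y,p)$, $x'=(y,p')$ with $|p|=|p'|\le1/\delta$. Then \eqref{big} has a
solution such that $(x(t),J(t),\dot\psi(t))$ is $\delta$-close to $(x,J,0)$ at
time $0$, and $\delta$-close to $(x',J,0)$ at some positive time.
\end{theo}

For the second step, let $n\ge2$. We denote by $\cK_n$ the set of triples
$(\e,z,z')$, with $z=(\theta,I)$ and $z'=(\theta,I')$, such that
\begin{gather*}
\e\in[1/n,n],\qquad \|I\|_q,\|I'\|_q\le n,\\
I_j=I_j'\ \text{ for }|j|>n,\qquad |v|_n=|v'|_n\ge1/n .
\end{gather*}
This set does not depend on $f$, and $H(z)=H(z')$ on it. For
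$C\subset\mathtt B$, the subset $\cK_n(C)$ consists of the triples for which $I$
agrees on $\{|j|>n\}$ with an element of $C$.

\begin{defi}
The potential $f$ \emph{$n$-links} $(\e,z,z')\in\cK_n$ if there are $t>0$ and
$w\in\sP$, whose actions differ from those of $z$ at finitely many sites, with
\[
H(w)=H(z),\qquad \dd(w,z)<n^{-3},\qquad \dd(\Phi^tw,z')<n^{-3}.
\]
\end{defi}

\begin{theo}\label{link}
Let $n\ge2$.

{\rm(i)} The potentials that $n$-link every triple of $\cK_n$ form an open dense
subset of $\sB$.

{\rm(ii)} Let $\omega_0=0$. For an open dense set of $f\in\sB_{\rm nn}$ there is
$C\subset\mathtt B$, compact in the product topology, with $0\in C$ and
$\mathbb P(C)>1-2^{-n}$, such that $f$ $n$-links every triple of $\cK_n(C)$.
\end{theo}

Theorem \ref{control} is proved in Section \ref{pendulum}. Theorem \ref{link}
and the main results are proved in Section \ref{generic}. The case of a general
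twist matrix, which \cite{CP} also allows, is left open: we use that the
kinetic energy splits along orthogonal integer vectors.

\section{Functional setting and bounds}

We say that points of $\sP$ converge \emph{weakly} if each coordinate converges
and the norms $\|I\|_q$ stay bounded. The set $\cK_n$ is compact and metrizable
for this convergence, and so is $\cK_n(C)$ when $C$ is compact.

\begin{lemma}\label{flow}
The flow of \eqref{ham} is global and preserves $H$ and each leaf. Let
$\e_lf_l\to\e f$ in $\sB$ and $z_l\to z$ weakly. Then $H_l(z_l)\to H(z)$, and
for each $t$ the corresponding solutions satisfy
\[
\theta_l(t)\to\theta(t)\ \text{ in }\T^\Z,\qquad
I_l(t)-I_l(0)\to I(t)-I(0)\ \text{ in }\ell^\infty_q .
\]
In particular each $\Phi^t$ is a homeomorphism of $(\sP,\dd)$.
\end{lemma}

\begin{proof}
We have $\|\nu\|_q\le|\nu|_\star^{2q}$ and $\|\nu\|_{\ell^1}\le|\nu|_\star$.
Hence the Fourier series of $\nabla f$ converges normally in $c_q$, and
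$\nabla f:\T^\Z\to c_q$ is continuous. It is also bounded, and Lipschitz for the
$\ell^\infty$ distance on the angles, with constants $O(\|f\|)$. This gives
global existence and uniqueness, and
\begin{equation}\label{duh}
I(t)-I(0)=-\e\int_0^t\nabla f(\theta(t'))\,dt'\in c_q .
\end{equation}
Since $\ell^\infty_q\subset\ell^1$, we may differentiate $H$ termwise, so it is
conserved. Also $H_l(z_l)\to H(z)$ by dominated convergence. By Ascoli's
theorem every subsequence of $\theta_l(\cdot)$ has a further subsequence
converging coordinatewise, locally uniformly in time. The limit solves the
equation, so it is $\theta(\cdot)$. The last limit follows from \eqref{duh}.
\end{proof}

Multiplying $(v_j)_{|j|\le n}$ by $\tau>0$ changes $H$ by
$\frac12(\tau^2-1)|v|_n^2$. We call this a \emph{rescaling on $[-n,n]$}. When
$|v|_n>0$, it corrects any small error in the energy by a small change of the
actions.

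\begin{lemma}\label{open}
If $\cK\subset\cK_n$ is compact, the set of $f\in\sB$ that $n$-link every triple
of $\cK$ is open.
\end{lemma}

\begin{proof}
By compactness it suffices to show that linking is an open condition on
$\sB\times\cK_n$. Suppose that $f$ links $(\e,z,z')$ through $w$ and $t$, and let
$(f_l,\e_l,z_l,z_l')\to(f,\e,z,z')$. The velocity of $w$ does not vanish on
$[-n,n]$, because $\sqrt{2n+1}\,n^{-3}<1/n$. So we can rescale $z_l+(w-z)$ on
$[-n,n]$, by a factor tending to $1$, to get $w_l$ with $H_l(w_l)=H_l(z_l)$.
Then $\dd(w_l,z_l)\to\dd(w,z)$. The actions of $z_l$ and $z_l'$ differ only on
$[-n,n]$, so Lemma \ref{flow} gives
$\dd(\Phi_l^tw_l,z_l')\to\dd(\Phi^tw,z')$.
\end{proof}

Call a point of $\sL(I^*)$ \emph{finite} if $I-I^*$ has finite support.

\begin{lemma}\label{finite}
Let $\sS$ be an energy surface of $\sL(I^*)$, let $z=(\theta,I)\in\sS$ and let
$\theta^l\to\theta$. For large $l$ there are finite points $z^l\in\sS$, with
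angles $\theta^l$, such that $\dd(z^l,z)\to0$.
\end{lemma}

\begin{proof}
Replace $\theta$ by $\theta^l$, and $I_j$ by $I_j^*$ for $|j|>l$. Then restore
the energy by rescaling on a fixed interval on which $v\ne0$. The component
$\mathcal D$ is open, since $\T^\Z$ is locally connected, so it contains
$\theta^l$ for large $l$.
\end{proof}

\section{The weak pendulum}\label{pendulum}

In this section $\delta$ and $k$ are fixed, and all estimates are uniform in
$\e\in[\delta,1/\delta]$. The parameters are chosen in the order $a,M,m,\mu$.
Set
\[
\xi=(x,\alpha,J),\qquad K(\xi)=h_\e(x)+\tfrac12J^2,\qquad
E_0=\delta^{-2}+\delta^{-1}\max|V|+1 .
\]
Let $\phi^t$ be the flow of $K$. Let $X_F$ be the Hamiltonian vector field of
$F$ in the variables $\xi$, and $X_i=(0,-\nabla F_i)$ that of $F_i$ in the
variables $x$. We only consider solutions with $\mathcal E\le E_0+1$. We take
$a\le1$ and $\mu\max|F|\le a$, so that
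\begin{equation}\label{gbound}
-3aS^2\le g\le-aS^2,\qquad |p|,|J|,|\dot\psi|\le C_0 .
\end{equation}
Constants $C_0,\Lambda$ do not depend on the four parameters. Constants $C_1$
may depend on $a,M$. Constants $C$, and those implicit in $O(\mu)$, may depend
on $a,M,m$.

The equations of motion are $\dot\xi=X_K+\e\mu S^{2m}X_F$ and
\begin{equation}\label{pend}
\ddot\psi=\lambda^2(1+b)\sin\psi,\qquad \lambda^2=\e ak^2,\qquad
b=-\frac{\mu m}{2a}S^{2m-2}F .
\end{equation}
Put $\eta(t)=\phi^{-t}\xi(t)$. Then $K(\eta(t))=K(\xi(t))$ and
\begin{equation}\label{inter}
\dot\eta=\e\mu S^{2m}Z(t,\eta),\qquad
Z(t,\cdot)=(D\phi^t)^{-1}X_F\circ\phi^t .
\end{equation}
By Gronwall's lemma there is $\Lambda$ such that, in the bounded region under
consideration,
\begin{equation}\label{growth}
|\partial_{t,\xi}\phi^t|\le C_0e^{\Lambda|t|},\qquad
|Z|+|\partial_{t,\eta}Z|\le C_1e^{\Lambda|t|}.
\end{equation}
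Note that $\lambda$ may be much smaller than $\Lambda$. We take $m$ so large
that $(m-2)\lambda\ge2\Lambda+1$.

We call $\psi=0$ mod $2\pi$ the \emph{top}, and a point of the section
$\Gamma=\{\psi=\pi,\ \dot\psi>0\}$ a \emph{crossing}. A \emph{half-turn} is a
piece of solution with $\dot\psi>0$ that runs from a top to the next crossing,
or from a crossing to the next top. In the second case we allow the top to be
reached only as $t\to+\infty$, and we then say that the solution is
\emph{captured}. Let $\sigma$ be the speed at the top. A captured solution has
$\sigma=0$. A half-turn of finite duration has $\sigma>0$, since
$\{\psi=0,\dot\psi=0\}$ is invariant.

By \eqref{pend} we have $d(\dot\psi^2)=4\lambda^2(1+b)\,d(S^2)$. Along a
half-turn this gives
\begin{equation}\label{speed}
\dot\psi^2=\sigma^2+4\lambda^2S^2(1+\bar b),\qquad
\bar b=\frac1{S^2}\int_0^{S^2}b\,d(S^2),\qquad |\bar b|\le C\mu S^2 .
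\end{equation}
So $\dot\psi>\lambda S$ if $\mu$ is small. For $\psi\in(0,2\pi)$ put
$u=\log\tan(\psi/4)$. Then $S=\sech u$ and $\dot u=\dot\psi/(2S)$. Hence, on any
time interval containing a crossing at $t=0$, on which $0\le\psi\le2\pi$ and
$\dot\psi\ge\lambda S$,
\begin{equation}\label{decay}
S(t)\le\sech(\lambda t/2),\qquad |\dot\eta(t)|\le C\mu e^{-(\Lambda+1)|t|}.
\end{equation}

A solution that is at the top with speed $\sigma>0$ makes a half-turn before
and a half-turn after. Their durations $T_-$ and $T_+$ depend continuously on
the data, and by \eqref{speed}
\begin{equation}\label{times}
T_\pm=T^0(\sigma)+O(\mu),\qquad
T^0(\sigma)=\int_0^\pi\frac{d\psi}{\sqrt{\sigma^2+4\lambda^2S^2}},
\end{equation}
uniformly as $\sigma\to0$. The function $T^0$ is decreasing and
$T^0(0^+)=\infty$.

The next lemma takes the place of the stable foliation.

\begin{lemma}\label{phase}
Let $\mu$ be small. For each $\xi$ with $K(\xi)<E_0$ there is a unique
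$W(\xi)\in\Gamma$ whose solution is captured and has $\eta(\infty)=\xi$.
Moreover:

{\rm(a)} If $w_l\in\Gamma$ start half-turns of durations $T_l\in(0,\infty]$, with
$T_l\to\infty$ and $\eta_l(T_l)\to\xi$, then $w_l\to W(\xi)$. In particular $W$
is continuous.

{\rm(b)} The solution through $W(\xi)$ has $\mathcal E=K(\xi)$,
$\xi(0)=\xi+O(\mu)$ and $\dot\psi(0)\le3\lambda$. As $t\to\infty$, one has
$\dot\psi(t)\to0$ and $\dist(\xi(t),\phi^t\xi)\to0$.
\end{lemma}

\begin{proof}
For a captured solution $\eta(\infty)$ exists by \eqref{decay}. Property (b)
follows from \eqref{growth}, \eqref{speed} and \eqref{decay}.

To prove uniqueness, use $u\in[0,\infty)$ as the independent variable. A
captured solution satisfies $t(0)=0$ and
\[
\frac{dt}{du}=\frac1{\lambda\sqrt{1+\bar b}},\qquad
\frac{d\eta}{du}=\e\mu\sech^{2m}(u)\,Z(t,\eta)\frac{dt}{du}.
\]
Here $\bar b(u)$ is the average of $b$ over $[u,\infty)$ for a probability
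measure that does not depend on the solution. In particular
$t(u)=u/\lambda+O(\mu)$. For two captured solutions with the same
$\eta(\infty)$, the quantity
\[
\Theta=\sup_{u\ge0}\big(|t_1-t_2|+|\eta_1-\eta_2|\big)
\]
is therefore finite. Since $\xi=\phi^t\eta$, \eqref{growth} gives
$|\xi_1-\xi_2|\le Ce^{\Lambda u/\lambda}\Theta$. By the choice of $m$ we get
$|b_1-b_2|\le C\mu e^{-u}\Theta$. The same bound then holds for
$\bar b_1-\bar b_2$, and so for the $u$-derivatives of $t_1-t_2$ and of
$\eta_1-\eta_2$. Integrating from $0$ and from $\infty$ respectively, we find
$\Theta\le C\mu\Theta$. Hence $\Theta=0$ and the solutions coincide.

Now let $w_l$ be as in (a), and let $w$ be a limit point of this bounded
sequence. Its solution has $\psi\le2\pi$ and $\dot\psi\ge\lambda S$ for all
$t\ge0$. It cannot reach the top in finite time, since it would then cross it.
So it is captured. The bound \eqref{decay} is uniform in $l$, hence
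$\eta(\infty)=\xi$. This proves (a), and it proves existence as soon as one
such sequence is exhibited.

To do so, let $T$ be large and start at the top with variables $\phi^T\xi$ and
speed $\sigma$. By \eqref{times} some $\sigma$ gives $T_-=T$, and $\sigma\to0$
as $T\to\infty$. Counting time from the preceding crossing, we have
$\eta(T)=\xi$.
\end{proof}

For large $m$ the coupling acts as an instantaneous kick.

\begin{lemma}\label{kick}
Let $\rho'>0$. For $m$ large and then $\mu$ small, there are
$0<\kappa_0\le\kappa_1=O(\mu)$ with the following property. Suppose that a
solution makes a half-turn from the top at time $t_0<0$ to a crossing at time
$0$. Suppose also that $\psi\le2\pi$ and $\dot\psi\ge\lambda S$ on $[0,t_1]$,
where $0\le t_1\le\infty$. Put $\zeta=\eta(t_0)$. Then for some
$\kappa\in[\kappa_0,\kappa_1]$
\begin{align*}
|\eta(t_1)-\zeta-\kappa X_F(\zeta)|&\le\rho'\kappa,\\
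|K(\eta(t_1))-K(\zeta)-\kappa\,dK[X_F](\zeta)|&\le\rho'\kappa .
\end{align*}
\end{lemma}

\begin{proof}
Take $\kappa=\e\mu\int_{t_0}^{t_1}S^{2m}dt$, which is $O(\mu)$ by \eqref{decay}.
Since $|\dot\psi|\le C_0$, we have $t_0\le-\pi/C_0$, and
$S(t)\ge\cos(C_0t/2)$ on $[-\pi/C_0,0]$. Hence
$\kappa\ge\kappa_0:=\mu/(C_1\sqrt m)$.

We have $Z(0,\cdot)=X_F$ and $\eta(t)=\zeta+O(\mu)$, so
\[
|Z(t,\eta(t))-X_F(\zeta)|\le C_1|t|e^{\Lambda|t|}+C\mu .
\]
For large $m$, Laplace's method gives
$\int_\R\sech^{2m}(\lambda t/2)|t|e^{\Lambda|t|}dt\le C_1/m$. By \eqref{inter},
the first error is thus at most $\kappa(C_1m^{-1/2}+C\mu)$. Taylor's formula for
$K$ gives a bound of the same form for the second.
\end{proof}

Let $O$ be any open, forward invariant set in the phase space of \eqref{big}.
The set
\[
G=\{\xi:K(\xi)<E_0,\ W(\xi)\in O\}
\]
is open. Let $\hat A$ be the closure of the projection of
$\bigcup_{t\in\R}\phi^tG$ to the variables $(x,J)$. The flow of $h_\e$ preserves
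volume and has compact sublevels, so almost every $x$ is recurrent. Hence a
dense set of points $(x,J)\in\hat A$ has the following property:
\begin{equation}\label{rec}
\begin{gathered}
\text{there are $\xi\in G$ and $R_l\to+\infty$ such that}\\
\text{the projection of $\phi^{R_l}\xi$ tends to $(x,J)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{prop}
Let $\rho\in(0,1)$. For $M$ large, then $m$ large and then $\mu$ small, the
following holds for every $O$. If $(x,J)\in\hat A$, $K(x,J)<E_0$, $J^2>\rho$ and
$1\le i\le r$, then there are $\kappa\in[\kappa_0,\kappa_1]$ and
$(\tilde x,\tilde J)\in\hat A$ with
\[
K(\tilde x,\tilde J)=K(x,J),\qquad |\tilde J-J|\le\sqrt\rho/2,\qquad
|\tilde x-x-\kappa X_i(x)|\le\rho\kappa .
\]
\end{lemma}

\begin{proof}
The conclusion is a closed condition on $(x,J)$, so we may assume \eqref{rec}.
Write $\xi=(x_0,\alpha_0,J)$.

\emph{Choice of the parameters.} Let $\mathcal J$ be an interval of length
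$\pi/M$, contained in the $2\pi/M$-neighbourhood of $\alpha_i$, at whose ends
$\cos M\alpha$ equals $1$ and $-1$. For $\alpha\in\mathcal J$, the $x$-component
of $X_F$ differs from $X_i$ by at most $C_0/M$. Moreover
\[
\big|dK[X_F]+JM\cos M\alpha\big|\le C_0 .
\]
We fix $M$ so that $C_0/M\le\rho/4$ and so that, whenever $J^2\ge\rho/2$, the
function $dK[X_F]$ is $\le-3$ at one end of $\mathcal J$ and $\ge3$ at the other.
We then choose $m$ and $\mu$ by Lemma \ref{kick} with $\rho'=\rho/4$.

\emph{A connected family of solutions in $O$.} Let $R=R_l$ be large. For
$\beta\in\mathcal J$ choose $J^\beta=J+O(1/R)$, affine in $\beta$, with
$\alpha_0+J^\beta R=\beta$ mod $2\pi$. Put
\[
\xi^\beta=(x_0,\alpha_0,J^\beta),\qquad \zeta^\beta=\phi^R\xi^\beta .
\]
The clock angle of $\zeta^\beta$ is $\beta$. Its projection tends to $(x,J)$ as
$l\to\infty$, uniformly in $\beta$.

Consider the solution that is at the top with variables $\phi^{R/2}\xi^\beta$ and
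speed $\sigma$. Let $(\beta,\sigma)$ range over the rectangle
$\beta\in\mathcal J$, $|T^0(\sigma)-R/2|\le1$. By \eqref{times}, the continuous
function $T_--R/2$ has opposite signs on the two sides where $\sigma$ is
extremal. By a standard fact of plane topology, its zero set contains a compact
connected set $\mathcal Q$ meeting the other two sides.

For parameters in $\mathcal Q$, the crossing before the top starts a half-turn
of duration $R/2$, with $\eta(R/2)=\xi^\beta$. By Lemma \ref{phase}(a) these
crossings tend to $W(\xi)\in O$, uniformly on $\mathcal Q$, as $l\to\infty$. So
for large $l$ all these solutions lie in $O$ from that crossing on.

\emph{Shooting.} Move the origin of time to the crossing after the top. In the
notation of Lemma \ref{kick} we have $t_0=-T_+$ and
\[
\zeta=\phi^{\tau}\zeta^\beta,\qquad \tau=T_+-T_-=O(\mu).
\]
For small $\mu$, $dK[X_F](\zeta)$ is therefore $\le-2$ at one end of $\mathcal J$
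and $\ge2$ at the other. Conservation of $\mathcal E$ reads
\begin{equation}\label{balance}
\frac{\dot\psi^2}{2k^2}=\frac{\sigma^2}{2k^2}+K(\zeta)-K(\eta(t))-\e g .
\end{equation}
Say that a point of $\mathcal Q$ \emph{passes} if its solution completes a
further half-turn in finite time. This is an open condition.

Suppose $\beta$ is the first end. For $t\ge0$, as long as $\psi<2\pi$ and
$\dot\psi\ge\lambda S$, Lemma \ref{kick} gives $K(\eta(t))\le K(\zeta)-\kappa_0$.
By \eqref{gbound} and \eqref{balance} we then have
\[
\dot\psi^2\ge2k^2\kappa_0+2\lambda^2S^2 .
\]
So the inequality $\dot\psi\ge\lambda S$ persists, and the point passes.

Suppose $\beta$ is the second end. If the point passed, Lemma \ref{kick} would
give $K\ge K(\zeta)+\kappa_0$ at the next top, where $g=0$. This contradicts
\eqref{balance} when $l$ is large, because $\sigma\to0$.

Since $\mathcal Q$ is connected, it contains a point that does not pass but is a
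limit of points that do. Its solution satisfies $\dot\psi\ge\lambda S$ as long as
$\psi<2\pi$, and so it is captured.

\emph{Conclusion.} Let $\xi'=\eta(\infty)$ for this solution. We have
\[
K(\xi')=K(\xi^\beta)+\frac{\sigma^2}{2k^2}\longrightarrow K(x,J)<E_0 .
\]
For large $l$ the crossing at time $0$ is thus $W(\xi')$, and $\xi'\in G$. Lemma
\ref{kick} and $\tau=O(\mu)$ give
\[
|\phi^{-\tau}\xi'-\zeta^\beta-\kappa X_F(\zeta^\beta)|\le(\rho/4+C\mu)\kappa .
\]
The projection of $\phi^{-\tau}\xi'$ belongs to $\hat A$. A limit point of these
projections as $l\to\infty$ is the required $(\tilde x,\tilde J)$, provided that
$\mu$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{control}]
Put $E=K(x,J)$. Then $|E|\le E_0-1$ and $h_\e(x)=h_\e(x')\le E-\delta^2/2$. For
$h_\e(\bar x)\le E$ define
\[
\iota(\bar x)=\big(\bar x,\ \mathrm{sgn}(J)\sqrt{2(E-h_\e(\bar x))}\big).
\]
Choose $\delta'<\min\{\delta^2/2,1/E_0\}$, depending only on $\delta$ and $V$, so
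that $\iota$ is defined on the $\delta'$-balls about $x$ and $x'$ and maps them
into the $\delta/2$-neighbourhoods of $(x,J)$ and $(x',J)$. Let $\rho$ be given
by Lemma \ref{steer} for this $\delta'$. Take any $a$ so small that
$3\lambda<\delta$. Then choose $M,m,\mu$ as in Lemma \ref{prop}, with
$\kappa_1\le\rho$.

Let $O$ be the forward orbit of the open set of states whose coordinates
$(x,J,\dot\psi)$ are $\delta$-close to the given point $(x,J,0)$. Put
$A=\iota^{-1}(\hat A)$. This set is closed and invariant under the flow of
$h_\e$. For small $\mu$ it contains the $\delta'$-ball about $x$, by Lemma
\ref{phase}(b). By Lemma \ref{prop} it satisfies the remaining hypothesis of
Lemma \ref{steer}. Hence $\dist(x',A)<\delta'$.

It follows that some point of $\hat A$ with property \eqref{rec} lies within
distance less than $\delta$ of $(x',J)$. For the corresponding $\xi$ we have
$W(\xi)\in O$. By Lemma \ref{phase}(b), the solution through $W(\xi)$ is
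$\delta$-close to $(x',J,0)$ at time $R_l$, for $l$ large.
\end{proof}

\section{Generic potentials and dense orbits}\label{generic}

We first place one pendulum and one clock in the lattice. Let $\cN$ be a finite
family of non-zero, finitely supported, pairwise orthogonal integer vectors. The
variables $y=(\nu'\cdot\theta/|\nu'|)_{\nu'\in\cN}$ range over a flat torus
$\mathbb Y_\cN$. The trigonometric polynomials on $\mathbb Y_\cN$ are those in
the angles $\nu'\cdot\theta$. Write $\Pi_\nu v=(\nu\cdot v)\nu/|\nu|^2$.

\begin{lemma}\label{one}
For each $n\ge2$ there are $N_*\ge n$ and $\delta_*\in(0,1/2)$ with the
following property. Let $\cN$ contain $e_j$ for all $|j|\le N_*$, and let
$(V;F_1,\dots,F_r)$ be observable on $\mathbb Y_\cN$. Let $\nu\neq0$ be a
finitely supported integer vector and $c$ a site, such that $\nu$ and $e_c$ are
orthogonal to each other and to $\cN$. Then there are arbitrarily small
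$g\in\sB$ of the form \eqref{g}, with $\psi=\nu\cdot\theta$ and
$\alpha=\theta_c$, such that $V+g$ $n$-links every triple of $\cK_n$ with
$\|\Pi_\nu v\|_q\le\delta_*$.
\end{lemma}

\begin{proof}
Choose $N_*\ge n$ with $\pi\sum_{|j|>N_*}2^{-|j|}<n^{-3}/4$. Let $\mathcal V$ be
the span of $\cN$, $\nu$ and $e_c$. Pick a site $j_*$ outside the supports of all
these vectors.

Given a triple, we modify $z$ as follows. First subtract $\Pi_\nu v$ from $v$.
Next, for $j=c$ and $j=j_*$, change $v_j$ by $\pm\delta_*\jap j^{-q}$ so that
$|v_j|\ge\delta_*\jap j^{-q}$. These changes take place outside $[-n,n]$. They
alter the energy by at most $C_n\delta_*$, where $C_n$ depends only on
$n,q,\omega_0$. Finally restore the energy by rescaling on $[-n,n]$, and call
the result $\hat z$. The same changes, with the same rescaling factor, turn $z'$
into a point $\hat z'$. If $\delta_*$ is small in terms of $n$, then
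\[
\dd(\hat z,z)<n^{-3}/4,\qquad \dd(\hat z',z')<n^{-3}/4 .
\]

For the potential $V+g$, orthogonality shows that $(y,\alpha,\psi)$ solves the
system \eqref{big} with $k=|\nu|$, and that the component of $v$ orthogonal to
$\mathcal V$ is constant. The points $\hat z$ and $\hat z'$ have the same
orthogonal component, the same $y$, $|p|$ and $J$, and $\dot\psi=0$. So Theorem
\ref{control} applies to them, with one small $\delta$ for all the triples. By
taking $a$ and then $\mu$ small, we make $\|g\|$ as small as we wish.

Lift the initial datum given by that theorem to $\hat w\in\sP$, by changing the
angles and actions of $\hat z$ by vectors of $\mathcal V$. The angles $\theta_j$
with $|j|\le N_*$ are among the variables $y$. Hence, for some $t>0$,
\begin{gather*}
\dd(\hat w,\hat z),\ \dd(\Phi^t\hat w,\hat z')\le C\delta+n^{-3}/4,\\
|H(\hat w)-H(z)|\le C(\delta+\|g\|),
\end{gather*}
where $C$ does not depend on $\delta$, on $g$ or on the triple. The rotator
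$j_*$ is uncoupled, and its speed is at least $\delta_*\jap{j_*}^{-q}$. Changing
that speed by $O(\delta+\|g\|)$ makes the energy exactly $H(z)$, and does not
affect the other rotators. For $\delta$ and $\|g\|$ small, the resulting point
$w$ links the triple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{link}]
In both cases openness follows from Lemma \ref{open}. For density, start from a
trigonometric polynomial $f_0$ depending on the sites $|j|\le N$, where
$N\ge N_*$.

(i) Lemma \ref{hadamard} provides pairwise orthogonal integer vectors
$\nu_1,\dots,\nu_L$, supported outside $[-N,N]$, such that the compact sets
\[
\cK^{(i)}=\{(\e,z,z')\in\cK_n:\|\Pi_{\nu_i}v\|_q\le\delta_*\}
\]
cover $\cK_n$. Choose distinct sites $c_1,\dots,c_L$ outside $[-N,N]$ and outside
the supports of the $\nu_i$. Put
\[
\cN_i=\{e_j:|j|\le N\}\cup\{\nu_l,e_{c_l}:l<i\}.
\]
Suppose that $f_{i-1}$ is a trigonometric polynomial on $\mathbb Y_{\cN_i}$ which
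links the triples of $\cK^{(l)}$ for all $l<i$. Take $V=f_{i-1}$ and the
functions $F_{\nu'}=\cos(\nu'\cdot\theta)$, $\nu'\in\cN_i$. Solutions are
analytic in time, so this system is observable with
$\Delta=\prod_{\nu'}\sin(\nu'\cdot\theta)$. Lemma \ref{one}, with $\nu=\nu_i$ and
$c=c_i$, gives $f_i=f_{i-1}+g$ which links the triples of $\cK^{(i)}$. It is a
trigonometric polynomial on $\mathbb Y_{\cN_{i+1}}$. If $g$ is small enough, the
earlier links are preserved by Lemma \ref{open}. After $L$ steps we have a
potential, arbitrarily close to $f_0$, that links all of $\cK_n$.

(ii) Now $f_0\in\sB_{\rm nn}$. Put $j_i=N+2i-1$ and
\[
C=\Big\{I\in\mathtt B:\min_{1\le i\le L}j_i^q|I_{j_i}|\le\delta_*\Big\}.
\]
Then $0\in C$, and $\mathbb P(C)=1-(1-2\delta_*)^L>1-2^{-n}$ for $L$ large. The
sets $\cK^{(i)}$, defined as above with $\nu_i=e_{j_i}$, cover $\cK_n(C)$.

Suppose that $f_{i-1}\in\sB_{\rm nn}$ is a trigonometric polynomial in the sites
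$-N\le j<j_i$. By adding arbitrarily small multiples of
$\cos(\theta_{j+1}-\theta_j)$, we obtain $V$ with
$\partial_j\partial_{j+1}V\not\equiv0$ for $-N\le j<j_i-1$. Take $r=1$ and
\[
F_1=\cos\theta_{j_i-1},\qquad
\Delta=\sin\theta_{j_i-1}\prod_{-N\le j<j_i-1}\partial_j\partial_{j+1}V .
\]
This system is observable. Indeed, in the situation of Definition \ref{obs} no
factor of $\Delta$ vanishes identically along the solution. So
$Y_{j_i-1}\equiv0$ by analyticity. The linearized equation is tridiagonal, and
its $j$-th row shows that $Y_j\equiv Y_{j+1}\equiv0$ forces $Y_{j-1}\equiv0$,
where $Y_{j_i}:=0$. Hence $Y\equiv0$.

Lemma \ref{one}, with $\nu=e_{j_i}$ and $c=j_i+1$, gives
\[
g=-2a\sin^2\frac{\theta_{j_i}}2+\mu\sin^{2m}\frac{\theta_{j_i}}2\,
\big(\cos\theta_{j_i-1}+\sin M\theta_{j_i+1}\big).
\]
This belongs to $\sB_{\rm nn}$. We set $f_i=V+g$ and conclude as in (i).
\end{proof}

It remains to pass from links within one fibre to transitivity.

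\begin{lemma}\label{trans}
Let $\e>0$. Assume that, whenever $z,z'$ are finite points of an energy surface
of $\sL(I^*)$ with the same angles, $f$ $n$-links $(\e,z,z')$ for all large $n$.
Then $\sL(I^*)$ is quasi-ergodic.
\end{lemma}

\begin{proof}
Let $\sS$ be an energy surface over $\mathcal D$. It is an open subset of the
level set $\{H=E\}$ of the leaf, hence a second countable Baire space. Let
$U\subset\sS$ be open and non-empty, and put $O=\bigcup_{t\ge0}\Phi^tU$, which is
open in that level set. By the usual category argument it suffices to prove
that $\overline O\supset\sS$.

\emph{The set $\overline O\cap\sS$ is a union of fibres.} Let
$z\in\overline O\cap\sS$, and let $z'\in\sS$ have the same angles. By Lemma
\ref{finite} there are finite points $z^l\in O\cap\sS$ tending to $z$. By the
same lemma there are finite points $z'^{\,l}\in\sS$, with the angles of $z^l$,
tending to $z'$. The hypothesis gives $z'^{\,l}\in\overline O$, and so
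$z'\in\overline O$.

Let $\mathcal A\subset\mathcal D$ be the set of angles whose fibre lies in
$\overline O$. It is non-empty, and closed in $\mathcal D$ by Lemma
\ref{finite}. Since $\mathcal D$ is connected, it is enough to show that
$\mathcal A$ is open.

\emph{The set $\mathcal A$ is open.} Let $\theta^0\in\mathcal A$. Let $d_N$ be
the flat distance between the coordinates $|j|\le N$, and put
$\mathcal Z_\varrho=\{\theta:d_N(\theta,\theta^0)\le\varrho\}$. Take a finite
point of $\sS$ over $\theta^0$. By continuity of $f$ and rescaling, there are $N$
and $\varrho>0$ such that each $\theta\in\mathcal Z_{3\varrho}$ carries a point
of the leaf with $H=E$ and $|v|_N>0$. As $\mathcal Z_{3\varrho}$ is connected, it
lies in $\mathcal D$. Rotating the velocity, we see that for any $N'\ge N$ the
fibre over $\theta$ contains points for which $(v_j)_{|j|\le N'}$ is non-zero and
has any prescribed direction.

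Fix $\theta'\in\mathcal Z_\varrho$ and $N'\ge N$. Choose $\gamma>0$ so that
$\gamma d_{N'}<\varrho$ everywhere. Let $\theta$ minimize
\[
\Psi=d_N(\cdot,\theta')+\gamma\,d_{N'}(\cdot,\theta')
\]
on the compact set $\mathcal A\cap\mathcal Z_{3\varrho}$. Then
$\Psi(\theta)\le\Psi(\theta^0)<2\varrho$, so $d_N(\theta,\theta^0)<3\varrho$.

Suppose $\Psi(\theta)>0$. Start a solution in the fibre over $\theta$, with
$(v_j)_{|j|\le N'}$ directed along a shortest segment to $\theta'$. The solution
stays in $\overline O$, so $\theta(t)\in\mathcal A\cap\mathcal Z_{3\varrho}$ for
small $t>0$. But $\Psi(\theta(t))\le(1-c_0t)\Psi(\theta)+O(t^2)$ for some
$c_0>0$, which contradicts minimality.

Hence $\theta$ agrees with $\theta'$ on $[-N',N']$. Letting $N'\to\infty$, we
get $\theta'\in\mathcal A$. Thus $\mathcal Z_\varrho\subset\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{chain}]
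Let $\sR^+$ be the intersection over $n$ of the open dense sets of Theorem
\ref{link}(i). Let $\e>0$, and let $z,z'$ be as in Lemma \ref{trans}, for any
$I^*$. Then $(\e,z,z')\in\cK_n$ for all large $n$. So for $f\in\sR^+$ every leaf
is quasi-ergodic. The set $\sR=\sR^+\cap(-\sR^+)$ covers both signs of $\e$.

For nearest neighbour chains, use the sets of Theorem \ref{link}(ii). Given $f$
in their intersection, let $C_n$ be the corresponding compact sets. By the
Borel--Cantelli lemma, almost every $I^*$ belongs to $C_n$ for all large $n$, and
so does $I^*=0$. For such $I^*$ we have $(\e,z,z')\in\cK_n(C_n)$ for all large
$n$, and Lemma \ref{trans} applies. Negative $\e$ is handled as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unstable}]
The map $\varphi\mapsto\varphi+\mathtt a(\varphi)$ is bijective by the
contraction principle, and it is continuous on the compact space $\T^\Z$. So it
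is a homeomorphism, and the torus is the graph of a continuous map
$\mathtt G:\T^\Z\to\ell^\infty_q$.

The torus has a dense orbit, so it lies in one leaf and in one level set
$\{H=E\}$. The leaf is $\sL(I_0)$, because
$\mathtt A=\omega\cdot\partial_\varphi\mathtt a$ has zero mean. On the torus
$v=\omega+d\mathtt a[\omega]\ne0$, so the Hill region is all of $\T^\Z$. The set
\[
\{(\theta,I)\in\sS:\|I-\mathtt G(\theta)\|_q<\delta\}
\]
is open and non-empty, and therefore contains a point with dense forward orbit.

This orbit is unbounded because $\sS$ is. Indeed, moving a fixed amount of
kinetic energy to the site $j$ changes $I_j$ by an amount bounded below
uniformly in $j$. Finally, take any point of $\sP$ with $H=E$. Replace its
actions by those of $I_0$ for $|j|>l$, and rescale on a fixed interval. This
gives points of $\sS$ that converge to it in $\|\cdot\|_{q'}$.
\end{proof}

\appendix

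\section{Controllability}

The argument below adapts the classical one for recurrent systems \cite{L,J}.
We use the Chow--Rashevskii theorem in its local form. If the iterated brackets
of some smooth vector fields span the tangent space at a point, then the points
reached from it by following these fields forwards and backwards, inside any
given neighbourhood, form a neighbourhood of that point.

\begin{lemma}\label{steer}
Let $(V;F_1,\dots,F_r)$ be observable and $\delta'\in(0,1)$. There is
$\rho\in(0,1)$ with the following property. Let $\e\in[\delta',1/\delta']$ and
$|E|\le1/\delta'$. Let $x,x'$ have the same position, with
$h_\e(x),h_\e(x')\le E-\delta'$. Let $A\subset\{h_\e\le E\}$ be closed, invariant
under the flow of $h_\e$, and contain the $\delta'$-ball about $x$. Assume that
there is $\kappa_0>0$ such that, for each $i$ and each $\bar x\in A$ with
$h_\e(\bar x)\le E-\rho$,
\[
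\dist(\bar x+\kappa X_i(\bar x),A)\le\rho\kappa\qquad
\text{for some }\kappa\in[\kappa_0,\rho].
\]
Then $\dist(x',A)<\delta'$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\rho_l\to0$. Along a subsequence, the
data $\e,E,x,x'$ converge and the compact sets converge in the Hausdorff
distance. We keep the same names for the limits and write $h=h_\e$. The limit
set $A$ contains a ball about $x$, is invariant under the flow of $h$, and does
not contain $x'$. Let $D$ be the component of $\{h<E\}$ containing $x$. It also
contains $x'$, by convexity of $h$ in $p$. We show that $D\subset A$, which is a
contradiction.

\emph{Invariance.} Iterating the hypothesis gives an Euler scheme for $X_i$,
whose step and relative error are at most $\rho_l$. In the limit, $A$ is forward
invariant under $X_i$ along trajectories that stay in $D$. By Trotter's formula
the same holds for $X_h+\tau X_i$, for any $\tau\ge0$. It then also holds for the
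non-empty open set $\Omega=D\cap\operatorname{int}A$.

The bounded open sets
\[
D_{\tau,i}=D\cap\{h+\tau F_i<E-\tau\max|F_i|\}
\]
exhaust $D$ as $\tau\to0$. Each is invariant under the volume preserving flow of
$h+\tau F_i$. For positive times this flow maps $\Omega\cap D_{\tau,i}$ to a
subset of itself with the same volume, hence to a dense subset. Therefore
$\overline\Omega\cap D_{\tau,i}$ is invariant in both directions of time. By the
Chow--Rashevskii theorem, applied to $X_h$ and the fields $X_h+\tau X_i$, the set
$\overline\Omega$ contains a neighbourhood of each of its points in $D$ at which
the fields $\mathrm{ad}_{X_h}^jX_i$, $j\ge0$, span the tangent space.

\emph{The exceptional set.} Up to sign, these are the Hamiltonian fields of the
functions $\partial_t^jF_i(y(t))|_{t=0}$. If they do not span at a point, the
differentials of these functions have a common non-zero null vector there. It is
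the initial datum of a solution $Y\not\equiv0$ of the linearized equation, and by
analyticity $\nabla F_i(y(t))\cdot Y(t)\equiv0$ for all $i$. Observability then
gives $\Delta(y(t))\equiv0$.

By compactness, the order of vanishing of $\Delta$ at any point of $\mathbb Y$ is
at most some $N_0$. The points where the fields fail to span thus lie in the
analytic set
\[
\Sigma=\{(y,p):\partial_t^j\Delta(y(t))|_{t=0}=0\ \text{ for }0\le j\le N_0\}.
\]
If $(y,p)\in\Sigma$, then $\Delta(y)=0$, and $p$ is a zero of the lowest
non-vanishing homogeneous term in the Taylor series of $\Delta$ at $y$. So
$\Sigma$ has codimension at least two, and $D\setminus\Sigma$ is connected and
dense in $D$. The set $\overline\Omega\cap(D\setminus\Sigma)$ is non-empty, open
and closed in $D\setminus\Sigma$. Hence $D\subset\overline\Omega\subset A$.
\end{proof}

\section{Resonant directions}

\begin{lemma}\label{hadamard}
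Given $n,N\ge1$ and $\delta_*>0$, there are non-zero, pairwise orthogonal integer
vectors $\nu_1,\dots,\nu_L$, finitely supported outside $[-N,N]$, such that
\[
\min_i\|\Pi_{\nu_i}(\omega_0+I)\|_q\le\delta_*\qquad
\text{whenever }\|I\|_q\le n .
\]
\end{lemma}

\begin{proof}
Let $L$ be a power of $2$ with $3n2^q/\sqrt L\le\delta_*$, and let
$j_0\ge\max\{N,2L\}$. Rational points are dense in the unit circle. So for
$l=1,\dots,L$ there is a rational unit vector $u_l$, supported on
$\{j_0+2l-1,j_0+2l\}$, with $|u_l\cdot\omega_0|\le j_0^{-q}$. If $\|I\|_q\le n$,
then $v=\omega_0+I$ satisfies $|u_l\cdot v|\le3nj_0^{-q}$.

Let $(\mathtt h_{il})$ be an $L\times L$ matrix with entries $\pm1$ and
orthogonal rows, for instance a tensor power of
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. The rational
vectors $\tilde\nu_i=\sum_l\mathtt h_{il}u_l$ are pairwise orthogonal, with
$|\tilde\nu_i|^2=L$ and $\|\tilde\nu_i\|_q\le(2j_0)^q$. Moreover
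\[
\sum_i(\tilde\nu_i\cdot v)^2=L\sum_l(u_l\cdot v)^2\le L^2(3nj_0^{-q})^2 .
\]
Hence some $i$ has $|\tilde\nu_i\cdot v|\le3n\sqrt L\,j_0^{-q}$. For this $i$ we
get $\|\Pi_{\tilde\nu_i}v\|_q\le3n2^q/\sqrt L\le\delta_*$. Clearing denominators
gives the vectors $\nu_i$.
\end{proof}

\end{document}
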